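\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmadd}{Theorem \ref{thm:additive}}
\newtheorem*{thmcov}{Theorem \ref{thm:coverage}}
\newtheorem*{thmbuf}{Theorem \ref{thm:buffer}}
\newtheorem*{thmspare}{Theorem \ref{thm:spare}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf One Dollar Each Does Not Eliminate Envy Online}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study envy-free division with subsidies when indivisible goods arrive one at a time. The goods are packed irrevocably into $n$ boxes, and the boxes are matched to the $n$ agents only at the end. The marginal value of a good is at most one dollar. Offline, one dollar per agent suffices for additive valuations, and no monotone instance is known to need more. Online, the envy-cycles algorithm needs a subsidy that grows with $n$, but not with the number of goods. We prove that growth with $n$ is unavoidable. Every online algorithm must pay some agent $\Omega(\log\log n)$ dollars for additive valuations, and $\Omega(\log n/\log\log n)$ dollars for submodular valuations. For monotone valuations, the latter bound holds even if polylogarithmically many goods may be held back. In contrast, if there is one more box than there are agents, then one dollar per agent suffices online for all monotone valuations. Whether a constant subsidy suffices offline remains open.
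\end{abstract}

\section{Introduction}\label{s:intro}
An allocation is {\em envy-free} if no agent prefers the share of another agent to her own \cite{Fol67}. With indivisible goods this may be impossible, and a classical remedy is to add money \cite{Mas87}. \citet{HS19} asked how much money is needed when the marginal value of each good is at most one dollar. \citet{BDNSV20} proved that one dollar per agent is enough for additive valuations. For arbitrary monotone valuations they proved a bound of $2(n-1)$ dollars per agent, where $n$ is the number of agents. \citet{DMS26} recently reduced this to $O(\log n)$. No monotone instance is known in which one dollar per agent fails.

These two algorithms for monotone valuations have a common form. They grow $n$ bundles by adding goods, they never take a good out of a bundle, and they freely change which agent holds which bundle. The first handles the goods one at a time, in any order. The second needs to hold back fewer than $n$ goods. Thus both can be run by a worker who packs arriving goods into $n$ boxes, and who decides only at the end who receives each box and with how much money.

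Can a better packing rule achieve one dollar per agent, or at least a constant? There are reasons to hope so. The freedom to reassign boxes already removes all dependence on the number of goods. For valuations whose marginals are $0$ or $1$, it gives exactly one dollar \cite{BKNS22}.

The main result of this paper is that the answer is no, even for additive valuations. For submodular valuations the subsidy must be almost logarithmic in $n$. We also show how little is missing: with a single extra box, which is not handed out, one dollar per agent can be maintained for ever.

Our lower bounds concern algorithms. We do not exhibit an instance that needs more than one dollar offline, and we do not improve the offline bound of $O(\log n)$.

\subsection{Related Work}
\citet{HS19} characterized the allocations that can be made envy-free by subsidies in terms of a weighted envy graph. The one-dollar theorem of \citet{BDNSV20} for additive goods has been extended to additive mixtures of goods and chores by \citet{LMS26}. Beyond additivity, \citet{BKNS22} obtained one dollar per agent for dichotomous valuations, by inserting the goods one at a time and permuting the bundles.

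For general monotone valuations, the bound of \citet{BDNSV20} comes from the envy-cycles algorithm of \citet{LMM04}, followed by a maximum-weight matching of agents to bundles. \citet{KMSTY24} improved the constant. Topological methods then gave $O(\sqrt{n\log n})$ dollars per agent, first when $n$ is a prime power \cite{DF25} and then for every $n$ \cite{DS26}. The best bound is $2+5\log_2 n$, due to \citet{DMS26}, whose paper is the closest to ours. They leave the following question open.

\begin{ques}\label{q:constant}
\cite{DMS26} For monotone valuations, does a constant subsidy per agent suffice? Does one dollar suffice?
\end{ques}

A separate line of work concerns goods that arrive online and must be given to a {\em named agent} at once. In that model \citet{BKPP18} showed that an adaptive adversary can force envy that is polynomial in the number $m$ of goods. \citet{KMNP25} showed that a total subsidy of $\Omega(mn)$ can be needed for additive valuations, and that for submodular valuations no subsidy may be enough. \citet{HPPZ19} studied how many earlier decisions must be revised to keep envy small. Our algorithms are stronger than those that must name an agent at once, since the boxes have no owners until the end. They can achieve a subsidy of $O(n)$ per agent for every $m$, so the lower bounds of \cite{BKPP18,KMNP25} do not apply to them.

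\subsection{Our Results}
We answer the online form of Question~\ref{q:constant} in the negative. The model is defined in Section~\ref{s:model}. Our first theorem shows that the one-dollar theorem for additive valuations has no online counterpart, whatever constant replaces one.

\begin{thm}\label{thm:additive}
For additive valuations, every online algorithm pays some agent $\Omega(\log\log n)$ dollars on some stream of goods.
\end{thm}

The bound is exponentially larger once goods can be substitutes. Recall that weighted coverage valuations are submodular.

\begin{thm}\label{thm:coverage}
For weighted coverage valuations, every online algorithm pays some agent $\Omega(\log n/\log\log n)$ dollars on some stream of goods.
\end{thm}

Both theorems are proved in Section~\ref{s:additive}. We begin, in Section~\ref{s:monotone}, with general monotone valuations. There the argument is simpler, and it also applies to algorithms with a {\em buffer}, in which up to $b$ goods may wait before they are packed.

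\begin{thm}\label{thm:buffer}
For monotone valuations, every online algorithm with a buffer of size $b$ pays some agent $\Omega\big(\log n/\log(b+\log n)\big)$ dollars on some stream of goods.
\end{thm}

So an algorithm that achieves a constant subsidy, and never unpacks a good, must hold back $n^{\Omega(1)}$ goods. For comparison, the algorithm of \cite{DMS26} achieves $O(\log n)$ with a buffer of size $n-1$. With a polylogarithmic buffer, that bound cannot be beaten by more than a factor of $O(\log\log n)$.

Finally, in Section~\ref{s:spare} we show that the lower bounds depend on there being exactly as many boxes as agents.

\begin{thm}\label{thm:spare}
Suppose there are $n+1$ boxes, of which $n$ are handed out. For monotone valuations, there is an online algorithm with no buffer that pays each agent at most one dollar. (No agent envies another agent or the remaining box, and each good is packed in polynomial time.)
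\end{thm}

In the original model with no buffer, the best upper bound that we know is still linear in $n$. Closing this gap is open.

\section{The Online Fair Division with Subsidy Problem}\label{s:model}
Both the agents and the boxes are numbered $1,\dots,n$. The contents of box $j$ are denoted $B_j$. Agent $i$ has a valuation $v_i$ with $v_i(\emptyset)=0$ and
\[
0\ \le\ v_i(S\cup\{g\})-v_i(S)\ \le\ 1
\]
for every set $S$ of goods and every good $g$.

The goods arrive one at a time, and the algorithm knows the value of every set of goods that have already arrived. After each arrival, an algorithm with a buffer of size $b$ packs some of the waiting goods into boxes, leaving at most $b$ waiting. A packed good never moves. Unless a buffer is mentioned, $b=0$.

The stream ends without warning. The algorithm then packs the waiting goods, attaches a subsidy $p_j\ge0$ to each box $j$, and gives box $\pi(i)$ to agent $i$, where $\pi$ is a permutation of its choice. The outcome must be envy-free:
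\[
v_i(B_{\pi(i)})+p_{\pi(i)}\ \ge\ v_i(B_j)+p_j\qquad\text{for all } i,j.
\]
The algorithm {\em guarantees} $C$ if $\max_j p_j\le C$ on every stream. We consider deterministic algorithms of unlimited computational power. The adversary may therefore choose each good after seeing how the earlier goods were packed.

Call a packing {\em $C$-feasible} if it has an envy-free outcome with all subsidies in $[0,C]$. The stream may end after any arrival. Thus, if the algorithm guarantees $C$, then after every step its packing can be made $C$-feasible by adding at most $b$ goods.

\subsection{Deviations and the Envy Graph}
We will always write the values of the boxes in the form
\[
v_i(B_j)\ =\ c_j+D_{ij},
\]
where $c_j$ is the {\em common value} of box $j$ and $D$ is the {\em deviation matrix}. The adversary will control $D$, and the algorithm will control $c$. The first lemma limits the freedom of the algorithm. It will let us force goods into a box.

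\begin{lem}\label{lem:balance}
If a packing is $C$-feasible and all entries of $D$ lie in an interval of length $\Delta$, then $|c_j-c_k|\le C+\Delta$ for all $j,k$.
\end{lem}
\begin{proof}
The agent $i$ who receives box $k$ has $c_k+D_{ik}+p_k\ge c_j+D_{ij}+p_j$. Hence $c_j-c_k\le C+\Delta$.
\end{proof}

The {\em deviation graph} is the complete directed graph on $\{1,\dots,n\}$ in which arc $(i,j)$ has weight
\[
w(i,j)\ =\ D_{ij}-D_{ii}.
\]
Up to the common values, it is the envy graph \cite{HS19} of the allocation that gives box $i$ to agent $i$. The next lemma is standard in assignment markets \cite{SS71}. We include a proof because the algorithm need not choose that allocation.

\begin{lem}\label{lem:path}
Suppose the deviation graph has no cycle of positive weight, and let $P$ be a path from $i$ to $j$. Then every envy-free outcome has $p_i\ge w(P)+c_j-c_i$.
\end{lem}
\begin{proof}
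Let $(\pi,p)$ be envy-free. Each agent $k$ satisfies $v_k(B_{\pi(k)})+p_{\pi(k)}\ge v_k(B_k)+p_k$. Summed over $k$, the left side minus the right side is the total weight of the cycles of $\pi$, which is at most zero. So all these inequalities are equalities, and box $k$ with its subsidy is a favourite of agent $k$. This gives $p_k-p_l\ge w(k,l)+c_l-c_k$ for every arc $(k,l)$. Sum along $P$ and use $p_j\ge0$.
\end{proof}

Our task is therefore to force a heavy path without creating a positive cycle. For this we use lexicographic powers of a directed cycle. Let $q\ge3$. For $x,y\in\Z_q^d$, say that $x$ {\em precedes $y$ at level $\ell$} if $x$ and $y$ agree in their first $\ell-1$ coordinates and $y_\ell=x_\ell+1$. A given pair has at most one such level.

\begin{lem}\label{lem:girth}
A cyclic sequence in $\Z_q^d$, in which each element precedes the next, has length at least $q$.
\end{lem}
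\begin{proof}
Let $\ell$ be the smallest level used. Steps at larger levels leave coordinate $\ell$ unchanged, and steps at level $\ell$ increase it by one. So the number of steps at level $\ell$ is a positive multiple of $q$.
\end{proof}

\section{A Lower Bound for Monotone Valuations}\label{s:monotone}
Here is the idea. Arrange some of the boxes in $q$ groups around a circle, and arrange that a good placed in any group makes the whole preceding group envious. The algorithm may pack goods elsewhere for a while, but by Lemma~\ref{lem:balance} it must eventually use one of the groups. The preceding group then needs a larger subsidy, and we repeat the argument inside it. The circles are long, so the algorithm cannot undo the damage by rotating the boxes.

Fix integers $h\ge1$ and $b\ge0$, and set
\[
T=h(b+1),\qquad q=2T+1.
\]
Assume that $n\ge 8q^{h+1}$ and that some algorithm with a buffer of size $b$ guarantees $C<h/2$. We will derive a contradiction. Note that $b\le T$ and $C+b/2\le T$.

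\subsection{Valuations That Recognize the Boxes}
We want the value of a new good to depend on the box that receives it. Let
\[
K=2(h+1)(15Tn+b+1).
\]
The stream starts with additive goods worth $\frac12$ to every agent. By Lemma~\ref{lem:balance}, the sizes of the boxes never differ by more than $2C+b$. So we can continue until every box holds at least $K$ goods. Let $M$ be the set of goods released so far, and fix a set $K_j\subseteq B_j$ of size $K$ in each box.

The remaining goods arrive in phases $t=0,1,\dots,h$. Before phase $t$ begins we choose functions $f^t_{ij}$ on the non-negative integers, with $f^t_{ij}(0)=0$ and increments in $[0,1]$. Let $x_t(S)$ be the number of goods of phase $t$ in $S$, and define
\[
F_{ij}(S)=\sum_t f^t_{ij}(x_t(S)),\qquad
v_i(S)=\tfrac12|S\cap M|+\max\Big\{0,\ \max_j\big(F_{ij}(S)-\tfrac12|K_j\setminus S|\big)\Big\}.
\]
Adding a good of $M$ increases the first term by $\frac12$ and the second by between $0$ and $\frac12$. Adding any other good increases only the second term, by between $0$ and $1$. So the valuations are valid. They are also consistent over time, since $f^t_{ij}$ affects only sets that contain a good of phase $t$.

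Box $j$ contains $K_j$ and is disjoint from every other $K_k$. Hence, as long as the phases have released at most $K/2$ goods,
\begin{equation}\label{eq:box}
v_i(B_j)\ =\ \tfrac12|B_j\cap M|+F_{ij}(B_j).
\end{equation}
Claim~\ref{clm:ends} will show that this limit is never exceeded.

\subsection{The Phases}
{\bf Phase $0$} attaches agent $j$ to box $j$. Set
\[
f^0_{jj}(x)=\tfrac12x+\tfrac12\min\{x,2T\},\qquad f^0_{ij}(x)=\tfrac12x\quad(i\ne j).
\]
The phase ends when every box holds at least $2T$ of its goods.

Every good so far contributes $\frac12$ to the common value of its box, and we put the remaining value in $D$. At the end of phase $0$ we have $D_{jj}=T$, and $D_{ij}=0$ for $i\ne j$. Let $\bar c_j$ be the common value of box $j$ at this moment. The waiting goods can raise a common value by at most $b/2$. So, by Lemma~\ref{lem:balance}, the numbers $\bar c_j$ lie in an interval of length $C+T+b/2\le2T$. Cutting this interval into eight parts, we find a set $U_1$ of $q^{h+1}$ boxes with
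\begin{equation}\label{eq:close}
|\bar c_i-\bar c_j|\ \le\ T/4\qquad\text{for all } i,j\in U_1.
\end{equation}
Label these boxes, and the agents with the same numbers, by $\Z_q^{h+1}$.

\medskip\noindent
{\bf Phase $t$}, for $1\le t\le h$, starts with a set $U_t$ consisting of all labels with some fixed first $t-1$ coordinates. Call $(i,j)$ a {\em link of phase $t$} if $i,j\in U_t$ and $i$ precedes $j$ at level $t$. For a link put
\[
d_{ij}=T+\tfrac12+\bar c_i-\bar c_j .
\]
By (\ref{eq:close}), $1\le d_{ij}\le2T$. Now define
\[
f^t_{ij}(x)=
\begin{cases}
\frac12x & \text{if } j\notin U_t,\\
\max\big\{0,\ d_{ij}-2T+\min\{x,2T\}\big\} & \text{if $(i,j)$ is a link of phase $t$},\\
0 & \text{otherwise.}
\end{cases}
\]
The first case is counted in $c_j$, and the second in $D_{ij}$. A pair is a link of at most one phase, so all entries of $D$ stay in $[0,2T]$.

A box of $U_t$ is {\em full for phase $t$} if it holds at least $2T$ goods of that phase. The phase ends as soon as some box $j_t$ is full for it. Let $U_{t+1}$ be the set of labels in $U_t$ that precede $j_t$ at level $t$. The stream ends after phase $h$.

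\begin{clm}\label{clm:ends}
Each phase ends after at most $15Tn+b+1$ arrivals.
\end{clm}
\begin{proof}
We argue by induction over the arrivals. By the choice of $K$, we may assume that (\ref{eq:box}) holds. By Lemma~\ref{lem:balance}, after every step the common values differ by at most $C+2T+b/2\le3T$.

Consider a step after which the current phase has not ended. We claim that some box has gained at most $T+b/2$ in common value during the phase. In phase $0$, take a box with fewer than $2T$ goods of the phase. In phase $t\ge1$, take any box of $U_t$. In both cases the term $b/2$ accounts for goods left waiting from earlier. It follows that every box has gained at most $7T+b/2\le\frac{15}2T$.

Thus a box whose common value grows with the goods of the phase holds at most $15T$ of them. Every other box lies in $U_t$ and holds fewer than $2T$. At most $b$ goods are waiting, and the claim follows.
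\end{proof}

\subsection{The Final Envy Graph}
Consider the final packing, after the buffer has been emptied. For a link $(i,j)$ write $\bar w(i,j)=w(i,j)+\bar c_j-\bar c_i$. If $j$ is full for the phase of the link then $D_{ij}=d_{ij}$, and otherwise $D_{ij}\le d_{ij}-1$. Therefore
\begin{equation}\label{eq:links}
\bar w(i,j)=\tfrac12\ \text{ in the first case},\qquad \bar w(i,j)\le-\tfrac12\ \text{ in the second}.
\end{equation}
Every arc that is not a link has weight $w(i,j)=-T$.

\begin{clm}\label{clm:nocycle}
The deviation graph has no cycle of positive weight.
\end{clm}
\begin{proof}
Just before the last arrival of phase $t$, no box is full for that phase. At most $b+1$ goods of the phase are packed after that moment. So at most $b+1$ boxes ever become full for phase $t$. A simple cycle enters each box at most once, and hence has at most $h(b+1)=T$ links with $\bar w=\frac12$.

If the cycle consists of links, then it has at least $q=2T+1$ arcs, by Lemma~\ref{lem:girth}. The weights $w$ and $\bar w$ have the same sum around it, and this sum is negative by (\ref{eq:links}).

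Otherwise the cycle has $f\ge1$ arcs that are not links. Its links form at most $f$ paths. On each path, $w$ exceeds $\bar w$ by at most $T/4$, by (\ref{eq:close}). The weight of the cycle is then at most $T/2+fT/4-fT<0$.
\end{proof}

The set $U_{h+1}$ has $q>b$ boxes, and lies inside every $U_t$. After phase $0$, their common values can be raised only by the goods that were waiting at the end of that phase. So some $i\in U_{h+1}$ has $c_i=\bar c_i$.

Each arc of the path $P=(i,j_h,j_{h-1},\dots,j_1)$ is a link into a box that is full for its phase. Common values never decrease, so Lemma~\ref{lem:path} gives
\[
p_i\ \ge\ w(P)+c_{j_1}-c_i\ \ge\ w(P)+\bar c_{j_1}-\bar c_i\ =\ \bar w(P)\ =\ h/2\ >\ C.
\]
This is the desired contradiction.

Thus no algorithm guarantees less than $h/2$ when $n\ge8\,(2h(b+1)+1)^{h+1}$. For large $n$ this condition holds with $h=\lfloor\log n/(9\log(b+\log n))\rfloor$, provided that $h\ge1$. If $h=0$, a single good worth one dollar to everybody gives a lower bound of one. We have proved the following.

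\begin{thmbuf}
For monotone valuations, every online algorithm with a buffer of size $b$ pays some agent $\Omega\big(\log n/\log(b+\log n)\big)$ dollars on some stream of goods.
\end{thmbuf}

\section{The Subsidy Is Unbounded for Additive Agents}\label{s:additive}
The adversary of Section~\ref{s:monotone} relied on goods whose value depends on the box that receives them. An additive good has the same value in every box, and this causes three difficulties. First, the adversary cannot change one column of $D$ at will, since the algorithm chooses the column. Second, the common values keep moving while $D$ is being built. Third, the algorithm can defuse a good by putting it in the box of the agent who likes it most. We deal with these in turn.

In this section there is no buffer, and the algorithm guarantees $C$, a positive integer. Each good is worth $\frac12+x_i$ to agent $i$, and we call the vector $x$ its {\em deviation}. So $c_j=|B_j|/2$, and column $j$ of $D$ is the sum of the deviations of the goods in box $j$.

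\subsection{The Adversary Can Steer the Deviations}
To change a chosen column, the adversary repeats the same deviation on geometrically increasing scales. The algorithm must soon use the chosen box, and the good that lands there outweighs all the earlier ones.

\begin{lem}\label{lem:steer}
Let $T$ be a positive integer, let $E$ be an $n\times n$ matrix with entries in $[-T,0]$, and let $\eta>0$. There is a stream of additive goods, with values in $[\frac14,\frac34]$, after which every box holds at least two goods and $|D_{ij}-E_{ij}|\le\eta$ for all $i,j$.
\end{lem}
\begin{proof}
Release goods with deviation zero until every box holds two goods. This ends by Lemma~\ref{lem:balance}.

Let $R_j$ be column $j$ of $E-D$, and let $\rho=\sum_j\|R_j\|_\infty$. Initially $\rho\le nT$. Put
\[
\Gamma=(n+1)T+1,\qquad N=4n(C+2\Gamma)+1.
\]
We proceed in rounds, each of which decreases $\rho$. At the start of a round, choose $j$ with $\|R_j\|_\infty\ge\rho/n$ and set $y=R_j/(4nT)$. Then $\|y\|_\infty\le\frac14$. For $s=1,\dots,N$, release a good with deviation $3^{s-N}y$, and end the round as soon as a good is packed in box $j$.

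The deviations in a round have total norm less than one. So throughout the round the entries of $D$ lie in $[-\Gamma,\Gamma]$. By Lemma~\ref{lem:balance}, the sizes of the boxes differ by at most $2(C+2\Gamma)$. Hence no box can gain more than $4(C+2\Gamma)$ goods while box $j$ gains none. Thus the round does end with a good in box $j$, say the $s$-th good.

This good decreases $\|R_j\|_\infty$ by $3^{s-N}\|y\|_\infty$. The earlier goods of the round increase the norms of the other columns by at most half of that amount in total. So $\rho$ decreases by at least
\[
\tfrac12\,3^{s-N}\|y\|_\infty\ \ge\ \frac{3^{-N}}{8n^2T}\,\rho .
\]
After finitely many rounds, $\rho\le\eta$.
\end{proof}

\subsection{The Target Matrix}\label{ss:target}
Set
\[
G=3C+4,\qquad T=G+1,\qquad S=C+T+1=4C+6 .
\]
Let $\sigma\le\frac14$ be the reciprocal of a positive integer, to be chosen later, and put
\[
h=G/\sigma,\qquad q=2h+1 .
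\]
We aim for a path with $h$ arcs of weight about $\sigma$.

Assume that $n\ge q^q$. Label $q^{2h}$ of the agents by $\Z_q^{2h}$ and call them {\em primary}. For each primary agent $j$ and each level $\ell\in\{1,\dots,2h\}$, designate another agent as the {\em relay} $(j,\ell)$. This uses $q^{2h}(2h+1)=q^q$ agents. Each box carries the label of the agent with the same number. There are three kinds of arcs.
\begin{itemize}[noitemsep]
\item An {\em entry arc} goes from a primary agent $i$ to a relay $(j,\ell)$, where $i$ precedes $j$ at level $\ell$.
\item An {\em exit arc} goes from a relay $(j,\ell)$ to $j$.
\item Every other arc is {\em far}.
\end{itemize}
Let $E$ be $0$ on the diagonal and on entry arcs, $-\sigma$ on exit arcs, and $-T$ on far arcs. Apply Lemma~\ref{lem:steer} with $\eta=\sigma/(4n)$. Then the weight of any simple path or cycle differs from its weight under $E$ by at most $\sigma/2$.

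Let $\bar c_j$ be the common values at this moment. By Lemma~\ref{lem:balance}, they lie in an interval of length $S$. That is more than the weight $G$ of the path we hope to build, so the algorithm could cancel the path by its choice of box sizes. The usual Ramsey property of lexicographic products lets us halve the interval.

\begin{clm}\label{clm:ramsey}
There is an $\ell_0\in\{0,h\}$ and a set $U_1$ of $q^h$ primary boxes with the following properties. Their labels agree in the first $\ell_0$ coordinates, the next $h$ coordinates take each value in $\Z_q^h$ exactly once, and $|\bar c_i-\bar c_j|\le S/2$ for all $i,j\in U_1$.
\end{clm}
\begin{proof}
Call a box low or high according to the half of the interval that contains $\bar c_j$. If some prefix of length $h$ has only low extensions, take all of them and put $\ell_0=h$. Otherwise take one high extension of each prefix and put $\ell_0=0$.
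\end{proof}

\subsection{Forcing a Heavy Path}\label{ss:attack}
There are now $h$ phases, and phase $t$ works at level $\ell_t=\ell_0+t$. In phase $t$ the relays $(j,\ell_t)$ with $j\in U_t$ are {\em live}. The phase ends as soon as one of its goods is packed in a box $j_t\in U_t$. We then let $U_{t+1}$ be the set of labels in $U_t$ that precede $j_t$ at level $\ell_t$. By Claim~\ref{clm:ramsey}, $|U_{t+1}|=q^{h-t}$. The stream ends after phase $h$.

The algorithm can weaken the exit arc of a live relay by packing goods in the relay's own box. The adversary answers by doubling the relay's deviation. The box has room for only $O(C)$ goods, so this succeeds if $\sigma$ is small enough. Set
\begin{equation}\label{eq:sigma}
Q=4S,\qquad \sigma=\frac{1}{2^{Q+2}(Q+1)} .
\end{equation}
The next good of phase $t$ has deviation $x_k=2^{r+1}\sigma$ for a live relay $k$, where $r$ is the number of goods of phase $t$ already in box $k$. Its deviation is zero for every other agent.

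\begin{clm}\label{clm:attack}
All values are at most one, and all $h$ phases end. Compared with the start of phase $1$, the final packing satisfies:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item Only the rows of $D$ that belong to relays have changed, and each entry has increased by between $0$ and $\frac12$.
\item For each $t$, the weight of the exit arc into $j_t$ from $(j_t,\ell_t)$ has increased by exactly $2\sigma$. No other exit arc has increased in weight.
\item The unique box in $U_{h+1}$ has received no good.
\end{enumerate}
\end{clm}
\begin{proof}
A good of phase $t$ enters $U_t$ only at the end of that phase, and $j_t\notin U_{t+1}$. So at all times some box has received no good since the start of phase $1$. In particular, (c) holds.

We show by induction that no box receives more than $Q$ goods during the phases. If this holds so far, then all deviations in the phases, including that of the next good, are at most
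\[
2^{Q+1}\sigma\ =\ \frac1{2(Q+1)}\ \le\ \frac12 .
\]
So after the next good is packed, each entry of $D$ has increased by at most $\frac12$. The entries then lie in an interval of length $T+1$, and by Lemma~\ref{lem:balance} the common values differ by at most $S$. They also differed by at most $S$ at the start of phase $1$, and one of them has not changed. Hence none has grown by more than $2S$, and no box has received more than $4S=Q$ goods. This completes the induction. It also proves (a), and shows that the phases end.

For (b), the row of a relay $k=(j,\ell)$ changes only in the one phase, if any, in which it is live. The only box of $U_t$ to receive a good in phase $t$ is $j_t$. So the entry $D_{kj}$ is unchanged unless $k=(j_t,\ell_t)$ for some $t$, whilst $D_{kk}$ never decreases. Finally, let $k=(j_t,\ell_t)$, and let box $k$ have received $r$ goods in phase $t$. Then $D_{kk}$ has increased by $2\sigma(2^r-1)$ and $D_{kj_t}$ has increased by $2^{r+1}\sigma$. The difference is $2\sigma$.
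\end{proof}

The next lemma does not use the particular value of $\sigma$.

\begin{lem}\label{lem:final}
If (a), (b) and (c) hold, then the final packing is not $C$-feasible.
\end{lem}
\begin{proof}
Up to a total error of $\sigma/2$ on any simple path or cycle, the weights are as follows. Entry arcs have weight $0$. The $h$ exit arcs named in (b) have weight $\sigma$, and all other exit arcs have weight at most $-\sigma$. Far arcs have weight at most $-T+\frac12$.

A simple cycle that contains a far arc has weight at most
\[
h\sigma-T+\tfrac12+\tfrac\sigma2\ =\ -\tfrac12+\tfrac\sigma2\ <\ 0.
\]
Any other cycle alternates between entry arcs and exit arcs. By Lemma~\ref{lem:girth} it has at least $q=2h+1$ exit arcs, so its weight is at most $h\sigma-(h+1)\sigma+\sigma/2<0$. Thus Lemma~\ref{lem:path} applies.

Let $U_{h+1}=\{i\}$, and consider the path
\[
P\ =\ \big(i,\ (j_h,\ell_h),\ j_h,\ (j_{h-1},\ell_{h-1}),\ j_{h-1},\ \dots,\ (j_1,\ell_1),\ j_1\big).
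\]
Every member of $U_{t+1}$ precedes $j_t$ at level $\ell_t$. So $P$ alternates between entry arcs and the exit arcs named in (b), and $w(P)\ge G-\sigma/2$. By (c) and Claim~\ref{clm:ramsey}, we have $c_{j_1}-c_i\ge\bar c_{j_1}-\bar c_i\ge-S/2$. Therefore every envy-free outcome has
\[
p_i\ \ge\ G-\tfrac\sigma2-\tfrac S2\ =\ C+1-\tfrac\sigma2\ >\ C. \qedhere
\]
\end{proof}

So no algorithm guarantees $C$ when $n\ge q^q$. By (\ref{eq:sigma}) we have $q=2^{O(C)}$, and our main result follows.

\begin{thmadd}
For additive valuations, every online algorithm pays some agent $\Omega(\log\log n)$ dollars on some stream of goods.
\end{thmadd}

\subsection{Coverage Valuations}
In a weighted coverage valuation, each good covers a subset of a measure space, and the value of a bundle is the measure of the union. Each agent has her own space. An additive good covers a set that is disjoint from all earlier ones. The doubling above was needed only because a relay gains from goods in its own box. With coverage valuations we can prevent this.

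Take $\sigma=\frac14$ and carry out Section~\ref{ss:target} with additive goods, as before. The box of each relay $k$ then holds at least two goods, each worth at least $\frac14$ to $k$. So, in the space of agent $k$, we can choose a set $Z_k$ of measure $\frac12$ that is covered by box $k$ and by no other box.

Run the phases of Section~\ref{ss:attack} with the following goods. For every agent, each good covers a new set of measure $\frac12$. For each live relay $k$, it also covers $Z_k$. All marginal values are at most one.

The common value of box $j$ is still $|B_j|/2$. If $k$ is live in phase $t$ and $j\ne k$, then $D_{kj}$ increases by $\frac12=2\sigma$ when box $j$ first receives a good of that phase. There is no other change to $D$. In particular, $D_{kk}$ stays fixed. The entries of $D$ thus lie in an interval of length $T+1$. As in Claim~\ref{clm:attack}, some box receives no good, so Lemma~\ref{lem:balance} shows that the phases end. Properties (a), (b) and (c) follow at once, and Lemma~\ref{lem:final} applies.

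Now $q=8G+1=O(C)$, and no algorithm guarantees $C$ when $n\ge q^q$.

\begin{thmcov}
For weighted coverage valuations, every online algorithm pays some agent $\Omega(\log n/\log\log n)$ dollars on some stream of goods.
\end{thmcov}

\section{One Dollar Each Suffices with a Spare Box}\label{s:spare}
Suppose now that there are $n+1$ boxes. One of them has no holder, and a good can be added to it without disturbing any agent, provided that its subsidy drops by a dollar. We borrow this step, and the use of shortest paths to adjust the subsidies, from \citet{DMS26}. The adjustment is an iteration of the Hungarian method \cite{Kuh55}. With a spare box, the resulting chain of exchanges does not have to close into a cycle.

The algorithm maintains subsidies $p_j\in[0,1]$ on all $n+1$ boxes, and an assignment of distinct boxes to the agents. The invariant has two parts.
\begin{enumerate}[noitemsep,label=(\roman*)]
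\item Each agent $i$ holds a box that maximizes $v_i(B_j)+p_j$ over all $n+1$ boxes.
\item The unassigned box has subsidy one.
\end{enumerate}
Initially all boxes are empty and all subsidies are one.

\begin{lem}\label{lem:spare}
If the invariant holds and a new good is packed in the unassigned box, then the invariant can be restored by changing only the subsidies and the assignment.
\end{lem}
\begin{proof}
Let $s$ be the unassigned box. Add the good to $B_s$ and set $p_s=0$. Marginal values are at most one, so (i) still holds.

For a box $j\ne s$ with holder $i$, and any box $k$, give the arc $(j,k)$ the length
\[
\lambda(j,k)\ =\ \big(v_i(B_j)+p_j\big)-\big(v_i(B_k)+p_k\big)\ \ge\ 0 .
\]
Let $d(j)$ be the length of a shortest path from $j$ to $s$, with $d(s)=0$. Let
\[
\tau\ =\ \min_j\,\big(1-p_j+d(j)\big),
\]
and let the minimum be attained at box $r$. Increase each subsidy $p_j$ by $\delta_j=\max\{0,\tau-d(j)\}$.

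By the choice of $\tau$, no subsidy exceeds one, and box $r$ has subsidy exactly one. Since $d(j)\le\lambda(j,k)+d(k)$, we have $\delta_k-\delta_j\le\lambda(j,k)$ for every arc. So (i) is preserved.

Take a simple shortest path from $r$ to $s$. Each box $j$ on it has $d(j)\le d(r)\le\tau$. So each of its arcs $(j,k)$ satisfies $\delta_k-\delta_j=\lambda(j,k)$, and the holder of $j$ is now indifferent between $j$ and $k$. Let every holder on the path move to the next box. Then (i) still holds and $r$ is the unassigned box, which gives (ii).
\end{proof}

Each arrival needs $n$ new value queries and one shortest-path computation. This proves our last theorem.

\begin{thmspare}
Suppose there are $n+1$ boxes, of which $n$ are handed out. For monotone valuations, there is an online algorithm with no buffer that pays each agent at most one dollar. (No agent envies another agent or the remaining box, and each good is packed in polynomial time.)
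\end{thmspare}

In particular, consider the original model with $n$ boxes, and suppose that one agent has no value for any bundle. Run this algorithm for the other $n-1$ agents and give her the unassigned box. She receives the largest subsidy, so the outcome is envy-free. Thus a single indifferent agent is enough to replace the lower bounds of this paper by one dollar each.

\end{document}
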